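\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\U}{{\rm U}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\WF}{{\rm WF}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\st}{{\rm st}}
\newcommand{\dep}{{\rm dp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}

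\title[Wave-front sets of supercuspidal representations]{Wave-front sets of supercuspidal representations of unramified unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wave-front sets, distinguished nilpotent orbits, supercuspidal representations, Gan--Gross--Prasad conjectures, root numbers}

\begin{document}

\begin{abstract}
The orbits in the wave-front set of a supercuspidal representation of a reductive group over a $p$-adic field $F$ are known to be $F$-distinguished. We prove that the converse is false. For unitary groups in $n<p$ variables attached to the unramified quadratic extension of $F$, and for almost all $n$, the smallest $F$-distinguished orbit lies in the wave-front set of no supercuspidal representation. We also compute the Gelfand--Kirillov dimension of every supercuspidal representation of these groups from its enhanced Langlands parameter, with an error $O(n^{5/4})$.
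\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over a finite extension $F$ of $\mathbb{Q}_p$. Near the identity, the character of an irreducible smooth representation $\pi$ of $G$ is a linear combination of Fourier transforms of nilpotent orbital integrals. The geometric orbits which are maximal among those that occur form the wave-front set $\WF(\pi)$. A theorem of C.~M{\oe}glin \cite{Moe96} for classical groups, and of R.~Gomez, D.~Gourevitch and S.~Sahi \cite{GGS} in general, says that if $\pi$ is supercuspidal, then the maximal rational orbits are \emph{$F$-distinguished}: they meet no proper Levi subalgebra of a parabolic subalgebra defined over $F$. An analogue for tempered representations of real groups is due to B.~Harris \cite{Har}.

This paper is about the converse question, whether every $F$-distinguished orbit belongs to the wave-front set of some supercuspidal representation. Unitary groups are the natural test case. All their nilpotent orbits are special, and to our knowledge the theorem above was the only known obstruction for them. We will see that the answer is negative.

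Throughout the paper, $E/F$ is the unramified quadratic extension, $V$ is a hermitian space over $E$ of dimension $n$, and $p>n\geq 2$. Geometric nilpotent orbits of $\U(V)$ are partitions of $n$. A partition has an $F$-distinguished rational form, for a suitable $V$, if and only if none of its parts occurs more than twice. Among such partitions there is a smallest one, $\lambda(n)$. To describe it, define $t$ by $t(t-1)<n\leq t(t+1)$, and put $s=t(t+1)-n$. Then $\lambda(n)$ is obtained from
\[
(t,t,t-1,t-1,\dots,1,1)
\]
by deleting a part $s$ if $0<s\leq t$, and by deleting parts $t$ and $s-t$ if $s>t$.

Our main result is as follows.

\begin{theorem}\label{main}
If the remainder of $n$ on division by $t$ is at least $1200$, then $\lambda(n)$ does not belong to $\WF(\pi)$ for any irreducible supercuspidal representation $\pi$ of $\U(V)$.
\end{theorem}

\begin{remark}
The condition on $n$ fails for only $O(\sqrt X)$ of the integers $n\leq X$. For example, the theorem excludes $(t,t,\dots,2,2,1)$ for every $t>1200$. No attempt has been made to optimize the constants in this paper.
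\end{remark}

The theorem comes from a study of $\WF(\pi)$ for all supercuspidal $\pi$, of any depth. In Definition \ref{def mu} we attach to the enhanced Langlands parameter of $\pi$ a partition $\mu(\pi)$ of $n$, built from staircases $(h,h-1,\dots,1)$. Recall that the Gelfand--Kirillov dimension ${\rm GK}(\pi)$ is half the largest dimension of an orbit in $\WF(\pi)$.

\begin{theorem}\label{GK}
Let $\pi$ be an irreducible supercuspidal representation of $\U(V)$, and let $r$ be the number of parts of $\mu(\pi)$. Then every $\lambda\in\WF(\pi)$ satisfies $\lambda\leq\mu(\pi)$, and
\[
0\leq \tfrac12\dim\OO_{\mu(\pi)}-{\rm GK}(\pi)\leq 500\,n\sqrt r .
\]
\end{theorem}

Here $r\leq2\sqrt n$, so the error is $O(n^{5/4})$, whereas the codimension of $\OO_{\mu(\pi)}$ can be of order $n^{3/2}$. The next theorem says that a wave-front set consisting of one partition with many parts fills at most about half of the rectangle around its Young diagram.

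\begin{theorem}\label{box}
Let $\pi$ be an irreducible supercuspidal representation of $\U(V)$, and let $\ell(\pi)$ be the largest part of any member of $\WF(\pi)$. If some member of $\WF(\pi)$ has $r$ parts, then
\[
n\leq\Big(\frac r2+3\Big)\big(\ell(\pi)+2\big).
\]
\end{theorem}

\begin{remark}
Thus no supercuspidal representation of $\U(265)$ has $\{(31,30,\dots,22)\}$ as its wave-front set, although every rational form of this orbit is $F$-distinguished. The coefficient $\frac12$ cannot be lowered: for large $p$, a cuspidal unipotent representation of a finite unitary group gives rise to a supercuspidal representation with wave-front set $\{(r,r-1,\dots,1)\}$, see \cite{AGS,CMO}.
\end{remark}

\begin{remark}
We do not treat small $p$, other classical groups, or tempered representations which are not supercuspidal. Maximality in $\WF(\pi)$ always refers to geometric orbits. We use the local Langlands correspondence and the Gan--Gross--Prasad theorem for unitary groups; see \cite[\S1.2]{GI} for the trace formula input on which these rest.
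\end{remark}

To show that $\WF(\pi)$ is large, we need a Bessel model of $\pi$ with respect to a much smaller unitary group. By the Gan--Gross--Prasad theorem, this means finding a parameter of small dimension whose twists by the constituents of the parameter of $\pi$ have prescribed root numbers. This is done in two stages.
\begin{enumerate}
\item As $E/F$ is unramified, the root numbers are parities of conductors. For supercuspidal $\pi$, the conditions on them reduce to one parity condition on a Swan conductor for each Galois orbit of characters of wild inertia.
\item These Swan conductors are valuations of resultants of polynomials over $\F_q((z))$. Prescribing their parities is then a matter of solving a system of quadratic equations, and Lang's theorem that $\F_q((z))$ is a $C_2$-field provides a solution of half the obvious size.
\end{enumerate}

The paper is arranged as follows. Section 2 fixes notation. Section 3 compares the wave-front set of a representation with those of its Bessel and Fourier--Jacobi descents. Section 4 describes supercuspidal parameters and their root numbers, and Section 5 solves the parity problem for Swan conductors. In Section 6 we construct descents of supercuspidal representations. Theorem \ref{main} is proved in Section 7, and Theorems \ref{GK} and \ref{box} in Section 8.

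We end the introduction with the earlier work closest to ours. The idea of studying wave-front sets through successive descents computed by root numbers belongs to Jiang--Zhang \cite{JZ} and Jiang--Liu--Zhang \cite{JLZ}. It is carried out for real groups in \cite{JLLMZ}, and for finite unitary groups in \cite{PW}. In depth zero and for large $p$, wave-front sets of supercuspidal representations are determined in \cite{AGS,CMO}. In positive depth they need not be singletons, and can be difficult to compute \cite{Ts1,Ts2}. An upper bound in terms of the Langlands parameter is conjectured in \cite{CK,HLLS}, and is studied for split classical groups in \cite{AC}; Remark \ref{compare} compares it with $\mu(\pi)$. The main new point of the present paper is a bound in the opposite direction.

\section{Preliminaries}

Let $\F_q$ be the residue field of $F$, $\varpi$ a uniformizer, and $\psi$ a non-trivial character of $F$. Let $\omega$ be the unramified quadratic character of $E^\times$.

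For a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ of size $|\lambda|$, put
\[
N_j(\lambda)=\sum_{i>j}\lambda_i,\qquad S(\lambda)=\sum_{j\geq0}N_j(\lambda).
\]
For partitions of $n$, we have $\lambda\leq\mu$ if and only if $N_j(\lambda)\geq N_j(\mu)$ for all $j$, and
\begin{equation}\label{dim}
\dim\OO_\lambda=n(n+1)-2S(\lambda).
\end{equation}
The sum $\lambda+\lambda'$ is taken part by part, and $\lambda\cup\lambda'$ has the parts of both. Each $N_j$ is additive for sums, and
\begin{equation}\label{union}
N_j(\lambda\cup\lambda')=\min_{i+i'=j}\big(N_i(\lambda)+N_{i'}(\lambda')\big).
\end{equation}

We identify the Lie algebra $\fg$ of $\U(V)$ with its dual by the trace form. For an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fg$, let $\fg_i$ be the weight spaces of $h$. Let $\fn_f$ be the sum of $\fg_{\geq2}$ and a Lagrangian subspace of $\fg_1$ for the form $\tr(f[X,Y])$. Put $\psi_f(\exp X)=\psi(\tr fX)$. For a smooth representation $\pi$, let $\pi_f$ be its space of $(\exp\fn_f,\psi_f)$-coinvariants.

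For irreducible $\pi$, let $c_\OO(\pi)$ be the coefficients of the local character expansion. Thus $\WF(\pi)$ is the set of maximal elements among the partitions of the orbits with $c_\OO(\pi)\neq0$, and $\WF(\pi^\vee)=\WF(\pi)$. We use three known facts.
\begin{enumerate}
\item[(W1)] \cite[Chapter I]{MW} The orbits with $c_\OO(\pi)\neq0$ and the orbits of the elements $f$ with $\pi_f\neq0$ have the same maximal members for the closure order. If $f$ lies in one of these, then for a suitable lattice $\Lambda\subset\fg$ and all large $m$, $\pi$ contains the character $\psi_{\varpi^{-2m}f}$ of $\exp(\varpi^m\Lambda)$.
\item[(W2)] \cite[II.1.3]{MW} The orbits in the character expansion of a parabolically induced representation are induced from orbits in that of the inducing representation. For unitary groups, the partition of an induced orbit is the sum of the partitions attached to the blocks of the Levi subgroup over $\bar F$.
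\item[(W3)] \cite{Moe96,GGS} If $\pi$ is supercuspidal, no part of a member of $\WF(\pi)$ occurs more than twice.
\end{enumerate}

\section{Descents and wave-front sets}

Let $V=V_\ell\oplus W$ be an orthogonal decomposition with $\dim V_\ell=\ell\geq1$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fg$ acting irreducibly on $V_\ell$ and trivially on $W$. Put $H=\U(W)$ and $U=\exp\fg_{\geq1}$, and write $\fg=\fh\oplus\fq$ with $\fq=\fh^\perp$. Let $\Omega_f$ be the character $\psi_f$ of $U$, extended trivially to $H\ltimes U$, if $\ell$ is odd. If $\ell$ is even, let it be the Heisenberg--Weil representation of $H\ltimes U$ attached to $\psi_f$ and the splitting character $\omega$. Put
\[
\DD\pi=(\pi\otimes\Omega_f^\vee)_U .
\]

\begin{definition}
An irreducible representation $\sigma$ of $H$ is a descent of $\pi$, of codimension $\ell$, if $\Hom_H(\DD\pi,\sigma^\vee)\neq0$.
\end{definition}

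These are the Bessel models for odd $\ell$, and the Fourier--Jacobi models for even $\ell$. The first lemma is a composition law of the kind found in \cite{GRS} and \cite{JLLMZ}. We include a proof by the deformation method used in \cite{GGS}.

\begin{lemma}\label{composition}
If $f'\in\fh$ is nilpotent, with all Jordan blocks of size at most $\ell$, then $\pi_{f+f'}\cong(\DD\pi)_{f'}$.
\end{lemma}

\begin{proof}
Let $h'\in\fh$ be the neutral element of a triple containing $f'$, and let $\fn'=\fn_{f'}\subset\fh$. For $0<t<1$, let $\fq^t_a$ be the weight spaces of $h+th'$ on $\fq$, and put
\[
\mathfrak a_t=\fn'+\fq^t_{>1},\qquad\mathfrak b_t=\fn'+\fq^t_{\geq1}.
\]
The $\fh$-component of $[\fq^t_{\geq1},\fq^t_{\geq1}]$ has $h'$-weights greater than $2$, and $f$ commutes with $\fn'$. Hence $\mathfrak b_t$ is a nilpotent subalgebra, $[\mathfrak b_t,\mathfrak b_t]\subset\mathfrak a_t$, and $f+f'$ vanishes on $[\mathfrak a_t,\mathfrak b_t]$.

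The resulting alternating form on $\mathfrak b_t/\mathfrak a_t=\fq^t_1$ is $\tr(f[X,Y])$, and its radical lies in the centralizer of $f$. Now $\fq=\mathfrak u(V_\ell)\oplus\Hom_E(W,V_\ell)$. On the centralizer of $f$ in the first summand, $h$ has weights $\leq0$ and $h'$ acts by zero. On that in the second, $h$ acts by $1-\ell$ and $h'$ has weights $\leq\ell-1$. So the form is non-degenerate. By the Stone--von Neumann theorem, the $\psi_{f+f'}$-coinvariants of $\pi$ under $\exp(\mathfrak a_t+\mathfrak l)$ do not depend, up to isomorphism, on the Lagrangian $\mathfrak l\subset\fq^t_1$.

Fix a Lagrangian $\mathfrak l_0$ in the subspace where $h=1$ and $h'=0$. Adding to $\mathfrak l_0$ the part of $\fq^t_1$ of negative, or of positive, $h'$-weight gives two Lagrangians. The corresponding subalgebras are $\mathfrak a_{t-\epsilon}+\mathfrak l_0$ and $\mathfrak a_{t+\epsilon}+\mathfrak l_0$, for small $\epsilon>0$. Thus the coinvariants are independent of $t$.

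For $t$ near $1$, the algebra $\mathfrak a_t+\mathfrak l_0$ is a choice of $\fn_{f+f'}$. For $t$ near $0$, it is $\fn'+\fn_f$ for an $\fn'$-stable choice of $\fn_f$. In the latter case the $(\exp\fn_f,\psi_f)$-coinvariants of $\Omega_f$ form a line on which $\exp\fn'$ acts trivially, so we obtain $(\DD\pi)_{f'}$.
\end{proof}

For lower bounds we need a statement with no condition on the size of the blocks. Its proof adapts the compact approximations of \cite{MW}.

\begin{proposition}\label{lift}
Let $\pi$ be irreducible, and let $\sigma$ be a descent of $\pi$ of odd codimension. For every $\lambda'\in\WF(\sigma)$ there is $\lambda\in\WF(\pi)$ with $N_{j+1}(\lambda)\leq N_j(\lambda')$ for all $j\geq0$. In particular, $\lambda_1\geq\ell$.
\end{proposition}

\begin{proof}
Choose a lattice $\Lambda\subset\fg$ which is the sum of $\Lambda_\fh=\Lambda\cap\fh$ and its intersections with the weight spaces of $h$ on $\fq$. Take it so small that $[\Lambda,\Lambda]\subset p^2\Lambda$, that $\psi(\tr f\Lambda)=1$, and that the character expansion of $\pi$ holds on $\Lambda$. Put $K_H=\exp\Lambda_\fh$ and $K_m=\exp(\varpi^m\Lambda)$. Then $\chi_m=\psi_{\varpi^{-2m}f}$ is a character of $K_m$ fixed by $K_H$. The irreducible representations of $K_H$, $K_m$ and $K_HK_m$ correspond to coadjoint orbits by Kirillov's character formula, and restriction corresponds to projection of orbits \cite{How}.

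Let $Y'\in\fh$ represent a $K_H$-type of $\sigma^\vee$. Let $T:\pi\to\sigma^\vee$ be a surjection which is equivariant for $H$ and $(U,\psi_f)$, and choose $v$ such that $T(v)$ is a non-zero vector of this type. Let $a$ be the value at $\varpi^{-m}$ of the cocharacter defined by $h$. For large $m$, the vector $\pi(a)^{-1}v$ is fixed by $\exp(\varpi^m\Lambda\cap\fg_{\leq0})$. Its projection $v_m$ to the $\chi_m$-isotypic space is therefore an average over $K_m\cap U$, and $T(\pi(a)v_m)=T(v)$.

As $a$ commutes with $H$, the $\chi_m$-isotypic space of $\pi$ contains the given $K_H$-type. So $\pi$ contains an irreducible representation of $K_HK_m$ whose orbit has a point $Y$ with
\[
Y\in\varpi^{-2m}f+\varpi^{-m}\Lambda^\perp,\qquad Y_\fh\in Y'+\Lambda^\perp .
\]
Computing the multiplicity of this representation from the character expansion, we see that $Y$ can be taken in a nilpotent orbit $\OO$ with $c_\OO(\pi)\neq0$.

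Write $\varpi^{2m}Y=f+X$, so that $X=O(q^{-m})$. Since $\fg=[\fg,f]\oplus\fg^e$, the element $f+X$ is conjugate to $f+X'$, where $X'\in\fg^e$ differs from the projection of $X$ by $O(q^{-2m})$. Since $[\fg,f]\subset\fq$, we get
\[
\varpi^{-2m}X'_\fh=Y'+O(1),
\]
with a bound independent of $Y'$ and $m$. By (W1) for $\sigma^\vee$, we can therefore choose $Y'$ so that a scalar multiple of $X'_\fh$ is as close as we wish to a fixed nilpotent element of type $\lambda'$.

For an endomorphism $A$ of an $E$-vector space, let $N_j(A)$ be the least codimension of an $E[A]$-submodule generated by $j$ vectors. This agrees with the earlier notation if $A$ is nilpotent, is unchanged by scaling, and is upper semicontinuous. So we may assume that $N_j(X'_\fh)\leq N_j(\lambda')$ for all $j$.

Let $w_1\in V_\ell$ be a highest weight vector and $w_i=f^{i-1}w_1$. As $X'$ commutes with $e$, it preserves the span of $w_1,\dots,w_i$ for each $i<\ell$. Hence an $(f+X')$-stable subspace containing $w_1$ contains $V_\ell$, and its intersection with $W$ is stable under $X'_\fh$. It follows that $N_{j+1}(f+X')\leq N_j(X'_\fh)$. Any $\lambda\in\WF(\pi)$ which dominates the partition of $\OO$ has the required property.
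\end{proof}

\section{Structure of supercuspidal parameters}

\subsection{Characters of wild inertia}

Let $L$ be the compositum of all extensions of $F$ of degree at most $n$. We keep the same $L$ when passing to smaller unitary groups. Since $p>n$, the group $\Gamma={\rm Gal}(L/F)$ has order prime to $p$. If $e_L$ is the ramification index, then $L$ contains $\varpi^{1/e_L}$.

Let $\Xi$ be the group of characters of $1+\mathfrak p_L$, viewed also as characters of the wild inertia group $\mathcal P$. Let $\Xi_j$ consist of those trivial on $1+\mathfrak p_L^{j+1}$. Put $\dep(\theta)=j/e_L$ for the least $j\geq0$ with $\theta\in\Xi_j$. We twist the natural action of $\Gamma$ on $\Xi$ by making the elements outside ${\rm Gal}(L/E)$ act with an additional inversion.

Let $\T$ be the set of $\Gamma$-orbits in $\Xi$ whose stabilizers are not contained in ${\rm Gal}(L/E)$. For any orbits $\tau,\tau'$, put
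\[
D_\tau=\#\tau,\qquad\langle\tau,\tau'\rangle=\sum_{\theta\in\tau,\ \theta'\in\tau'}\dep(\theta/\theta').
\]
For a finitely supported function $\gamma$ on $\T$, put $|\gamma|=\sum D_\tau\gamma_\tau$ and $\langle\tau,\gamma\rangle=\sum_{\tau'}\langle\tau,\tau'\rangle\gamma_{\tau'}$.

By a \emph{class} we mean the set $x$ of unramified twists of an irreducible conjugate self-dual representation $\rho$ of $W_E$ of dimension $d_x\leq n$. Let $t_x$ be the number of unramified characters fixing $\rho$. Frobenius acts on the inertia invariants of $\rho\otimes\rho^\vee$ with the $t_x$-th roots of unity as its eigenvalues, each occurring once.

\begin{lemma}\label{classes}
\begin{enumerate}
\item The integer $t_x$ is odd, and $x$ has exactly two conjugate self-dual members, which have opposite signs.
\item The restriction of $\rho$ to $\mathcal P$ is the sum of the characters in one orbit $\tau_x\in\T$, each with the same odd multiplicity $m_x$. We say that $x$ lies over $\tau_x$.
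\item Over each $\tau\in\T$ with $D_\tau\leq n$ there lie more than $q$ classes with $m_x=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The character $\omega$ is conjugate symplectic, so $\rho\otimes\omega$ has the sign opposite to that of $\rho$. Thus $\rho\otimes\omega\not\cong\rho$, and $t_x$ is odd. An unramified twist $\rho\otimes\chi$ is conjugate self-dual exactly when $\chi^2$ fixes $\rho$. This proves (1).

Since $d_x<p$, the restriction of $\rho$ to $\mathcal P$ is a sum of characters. They form one $W_E$-orbit, which is stable under the twisted action of $W_F$. Let $W_{K_0}$ be the twisted stabilizer of one of them, $\theta$. Then $[K_0:F]\leq n$, and $K=EK_0\subset L$ is an unramified quadratic extension of $K_0$. The character $\theta$ extends to a character $\chi$ of $W_K$ by \cite[1.3]{BH}, so $\theta\in\Xi$. By Clifford theory, $\rho=\Ind_K^E(\chi\otimes\rho_0)$ with $\rho_0$ tame and irreducible of dimension $m_x$. Such a $\rho_0$ is induced from the unramified extension of degree $m_x$. So $m_x$ divides $t_x$, which proves (2).

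For (3), take $\theta\in\tau$ and define $K/K_0$ in the same way. Regard $\theta$ as a character of $1+\mathfrak p_K$. Extend it to $K^\times$ by making it trivial on a uniformizer of $K_0$, and equal on the Teichm\"uller units to any character of $\F_K^\times/\F_{K_0}^\times$. There are at least $q+1$ such extensions. They induce irreducible conjugate self-dual representations lying in different classes.
\end{proof}

The Swan conductor of $\rho\otimes\rho'^\vee$, for $\rho\in x$ and $\rho'\in y$, is $m_xm_y\langle\tau_x,\tau_y\rangle$. In particular, $\langle\tau_x,\tau_y\rangle$ is an integer by (3).

\subsection{Root numbers}

Root numbers are taken at $\frac12$, with respect to a character of $E/F$ of odd level. Let $S_a$ be the irreducible representation of $\SL_2(\C)$ of dimension $a$. The next lemma is a standard calculation; compare \cite{GGP2} for the tame case.

\begin{lemma}\label{root}
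Let $\rho\in x$ and $\rho'\in y$ be conjugate self-dual, and suppose that $\rho\otimes S_a$ and $\rho'\otimes S_b$ have opposite signs. Then
\[
\varepsilon\big((\rho\otimes S_a)\otimes(\rho'\otimes S_b)^\vee\big)=(-1)^{ab\langle\tau_x,\tau_y\rangle+\delta_{xy}\min(a,b)}.
\]
\end{lemma}

\begin{proof}
Put $R=\rho\otimes\rho'^\vee$. Its inertia invariants $R^I$ have dimension $t_x\delta_{xy}$. The representation $S_a\otimes S_b$ is a sum of $\min(a,b)$ terms $S_c$ with $c\equiv a+b-1\pmod2$, and
\[
\varepsilon(R\otimes S_c)=\varepsilon(R)^c\det(-{\rm Frob}\mid R^I)^{c-1}.
\]
Conjugate orthogonal representations have root number $1$ \cite[\S5]{GGP}. If $a+b$ is odd, then $R$ is conjugate orthogonal. If moreover $x=y$, then $\rho=\rho'$ and the determinant is $-1$. This gives the formula in this case.

If $a+b$ is even, then every $c$ is odd and the root number is $\varepsilon(R)^{ab}$. As $R\otimes\omega$ is conjugate orthogonal, the formula for an unramified twist gives
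\[
\varepsilon(R)=(-1)^{a(R)+\dim R}=(-1)^{{\rm sw}(R)+\dim R^I},
\]
where $a(R)$ and ${\rm sw}(R)$ are the Artin and Swan conductors. Finally, $m_x,m_y,t_x$ are odd and $ab\equiv\min(a,b)\pmod 2$.
\end{proof}

\subsection{Labels}

By Lemma \ref{classes}(1), a discrete parameter $\varphi$ for $\U(V)$ is the same as a finite set $I_x$ of positive integers for each class $x$, with $\sum_xd_x\sum_{a\in I_x}a=n$. The element $a\in I_x$ stands for the unique $\rho\otimes S_a$ of sign $(-1)^{n-1}$ with $\rho\in x$. A character of the component group is a function $\eta:I_x\to\Z/2$ for each $x$.

By M{\oe}glin's criterion (\cite[8.4.4]{Moe07}, and \cite{MR} for groups which are not quasi-split), the pair $(\varphi,\eta)$ corresponds to a supercuspidal representation if and only if the following holds for each $x$:
\begin{itemize}
\item if $a\in I_x$ and $a>2$, then $a-2\in I_x$ and $\eta(a)\neq\eta(a-2)$;
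\item if $2\in I_x$, then $\eta(2)\neq0$.
\end{itemize}

We encode these data by pairs of integers, as is familiar in depth zero \cite{LS}. For $w\in\Z$, let $J(w)$ be the set of positive integers among $|w|-1,|w|-3,\dots$. For $k=(k_0,k_1)\in\N^2$, put
\[
I(k)=J(k_0+k_1+1)\sqcup J(k_0-k_1),
\]
and for $a\in I(k)$ define, modulo $2$,
\[
\eta_k(a)=\begin{cases}
a/2&\text{if $a$ is even},\\
(a-1)/2+k_0+1&\text{if $a$ is odd and }k_0>k_1,\\
(a-1)/2+k_1&\text{if $a$ is odd and }k_0<k_1.
\end{cases}
\]
The set $I(k)$ contains an odd number exactly when $k_0\neq k_1$. Interchanging $k_0$ and $k_1$ preserves $I(k)$ and adds $a$ to $\eta_k(a)$. It follows that $k\mapsto(I(k),\eta_k)$ is a bijection from $\N^2$ onto the data allowed by M{\oe}glin's criterion.

Write $\st(h)=(h,h-1,\dots,1)$. The elements of $I(k)$ are the parts of $\st(k_0)+\st(k_1)$. In particular, there are $\max(k_0,k_1)$ of them.

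Thus a supercuspidal representation $\pi$ is described by a \emph{label} $k(x)\in\N^2$ for each class $x$. A change in the normalization of the Langlands correspondence adds $\dim\xi$ to $\eta(\xi)$ for every constituent $\xi$ \cite[\S2]{GI}. This interchanges the coordinates of all the labels over those $\tau$ for which $D_\tau$ is odd. Interchanging the coordinates of all the labels over a given $\tau$ is harmless in all that follows.

\begin{definition}\label{def mu}
For $\tau\in\T$ and $s\in\{0,1\}$, put
\[
P_\tau^s=\sum_{x\text{ over }\tau}m_x\,\st(k_s(x)),\qquad\mu(\pi)=\sum_\tau D_\tau\,(P^0_\tau\cup P^1_\tau).
\]
Let $\nu_\tau=|P_\tau^0|+|P_\tau^1|$, the multiplicity of $\tau$ in $\varphi|_{\mathcal P}$. Let $A_\tau^s$ be the first part of $P_\tau^s$, and put
\[
A_\tau=\max(A^0_\tau,A^1_\tau),\qquad B=\sum_\tau D_\tau(A_\tau^0+A_\tau^1)=\sum_xd_x\big(k_0(x)+k_1(x)\big).
\]
\end{definition}

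\begin{remark}\label{compare}
For supercuspidal $\pi$, the upper bound conjectured in \cite{CK,HLLS} is the transpose of the partition given by $\varphi|_{\SL_2(\C)}$. This is $\sum_xd_x(\st(k_0(x))\cup\st(k_1(x)))$, which dominates $\mu(\pi)$ by (\ref{union}). It can be much larger, as one sees from two classes over the same $\tau$ with labels $(h,0)$ and $(0,h)$.
\end{remark}

\section{Parity of Swan conductors}

Let $F'=\F_q((z))$, with valuation $v$ normalized by $v(z)=1$, and let $L'=\F_L((z^{1/e_L}))$. Matching $z^{1/e_L}$ with $\varpi^{1/e_L}$ identifies ${\rm Gal}(L'/F')$ with $\Gamma$. As $F$ and $F'$ have the same tame Galois group, $L'$ contains every extension of $F'$ of degree at most $n$.

Let $\Pi=z^{-1/e_L}\F_L[z^{-1/e_L}]$ be the set of polar parts of elements of $L'$. For $y\in L'$, write $\|y\|=\max(0,-v(y))$.

\begin{lemma}\label{model}
There is a $\Gamma$-equivariant bijection $\iota:\Xi\to\Pi$ such that $\dep(\theta/\theta')=\|\iota(\theta)-\iota(\theta')\|$.
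\end{lemma}

\begin{proof}
The trace pairing on $\F_L$, multiplied by a non-zero element of $\F_E$ of trace zero, identifies $\Xi_j/\Xi_{j-1}$ with $\F_Lz^{-j/e_L}$. This identification is equivariant for the twisted action. Since $\Xi_j$ is a finite $p$-group and $p\nmid\#\Gamma$, every element of the quotient has a lift fixed by its stabilizer. So there are equivariant set-theoretic sections $s_j:\Xi_j/\Xi_{j-1}\to\Xi_j$ with $s_j(0)=1$. Every $\theta$ is uniquely a finite product $\prod s_j(y_j)$, and we put $\iota(\theta)=\sum y_j$.
\end{proof}

We now regard the orbits $\tau$ as subsets of $\Pi$. If $\alpha\in\tau$, then $F'(\alpha)$ has degree $D_\tau$, and $\tau\in\T$ if and only if its residue degree is odd. The following proposition is the key step of the paper.

\begin{proposition}\label{half}
Let $\Delta:\T\to\N$ satisfy $|\Delta|\leq n$, and let $\beta_\tau\in\Z/2$ be given for each $\tau$. There are $\gamma:\T\to\N$ with $|\gamma|\leq|\Delta|/2$, and $c_0\in\Z/2$, such that for every $\tau\in\T$,
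\[
\gamma_\tau\geq\Delta_\tau\qquad\text{or}\qquad\langle\tau,\gamma\rangle+c_0D_\tau\equiv\beta_\tau\pmod2 .
\]
\end{proposition}

\begin{proof}
Put $d=|\Delta|$; we may assume $d>0$. For each $\tau$ with $\Delta_\tau>0$, choose $\alpha_\tau\in\tau$ and put $K_\tau=F'(\alpha_\tau)$. Since $q>n$, we can choose $\Delta_\tau$ distinct points $\alpha_\tau+a$ with $a\in\F_q$. Evaluation at all these points identifies the polynomials in $F'[X]$ of degree less than $d$ with the algebra
\[
\mathcal A=\prod_\tau K_\tau^{\Delta_\tau}.
\]
As $K_\tau$ has odd residue degree, there is $u\in\mathcal A^\times$ whose components $u_\tau$ in the factors $K_\tau$ satisfy $D_\tau v(u_\tau)\equiv\beta_\tau\pmod2$.

Let $E'/F'$ be the unramified quadratic extension. Consider the condition on $w\in\mathcal A\otimes E'$ that $uw\bar w$ be a polynomial of degree at most $d/2$. This is a system of $d-\lfloor d/2\rfloor-1<d/2$ homogeneous quadratic equations in $2d$ variables over $F'$. By \cite{Lan,Nag}, a system of $j$ quadratic forms over $\F_q((z))$ in more than $4j$ variables has a non-trivial zero. So there is a solution $w\neq0$. Each $K_\tau\otimes E'$ is a field, so the polynomial $g=uw\bar w$ is not zero. At each chosen point, either $g$ vanishes or
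\begin{equation}\label{value}
D_\tau\,v\big(g(\alpha_\tau+a)\big)\equiv\beta_\tau\pmod2 .
\end{equation}

The roots of $g$ lie in $L'$. For any orbit $\tau'\subset\Pi$, let $\gamma_{\tau'}$ be the number of roots, counted with multiplicity, whose polar part is a given element of $\tau'$. Let $\gamma$ be the restriction of this function to $\T$, so that $|\gamma|\leq\deg g\leq d/2$. Let $c_0$ be the valuation of the leading coefficient of $g$.

Suppose that $\gamma_\tau<\Delta_\tau$. Then one of the chosen points $\alpha_\tau+a$ is congruent to no root of $g$ modulo the maximal ideal of the valuation ring of $L'$. At this point $g$ does not vanish, and
\[
D_\tau\,v\big(g(\alpha_\tau+a)\big)=c_0D_\tau-\sum_{\tau'}\langle\tau,\tau'\rangle\gamma_{\tau'} .
\]
If $\tau'\notin\T$ and $\alpha'\in\tau'$, then $-\langle\tau,\tau'\rangle$ is the valuation of the norm of $\prod_{\alpha\in\tau}(\alpha'-\alpha)$ from $F'(\alpha')$ to $F'$. It is even, because the residue degree is even. The assertion now follows from (\ref{value}).
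\end{proof}

At a larger cost, the parities can be prescribed without any exception.

\begin{proposition}\label{exact}
Let $\Sigma\subset\T$ satisfy $\sum_\Sigma D_\tau\leq n$, and let $\beta_\tau\in\Z/2$ be given for $\tau\in\Sigma$. There is $\gamma:\T\to\N$ with $|\gamma|\leq2\sum_\Sigma D_\tau$ and $\langle\tau,\gamma\rangle\equiv\beta_\tau\pmod2$ for all $\tau\in\Sigma$.
\end{proposition}

\begin{proof}
Fix $\tau\in\Sigma$ and $\alpha\in\tau$, and let $e_\tau$ be the ramification index of $K=F'(\alpha)$. The leading term of a uniformizer of $K$ is fixed by the stabilizer of $\alpha$. So $K$ has a uniformizer $y\in\F_L z^{1/e_\tau}$. Since $q>n$, we can choose $a\in\F_q$ such that $\alpha'=\alpha+ay^{-1}$ satisfies
\[
\|\alpha'-\alpha''\|=\max(\|\alpha-\alpha''\|,1/e_\tau)
\]
for every $\alpha''$ in the union of the orbits in $\Sigma$. The orbit $\tau'$ of $\alpha'$ belongs to $\T$, as $\alpha'\in K$. Put $\gamma^\tau=1_\tau+(D_\tau/D_{\tau'})1_{\tau'}$, so that $|\gamma^\tau|=2D_\tau$. For $\tau''\in\Sigma$ we have
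\[
\langle\tau'',\gamma^\tau\rangle\equiv D_\tau\sum_{\alpha''\in\tau''}\big(\|\alpha'-\alpha''\|-\|\alpha-\alpha''\|\big)\pmod2 .
\]
If $e_{\tau''}\leq e_\tau$ and $\alpha''\neq\alpha$, the leading exponent of $\alpha-\alpha''$ occurs in $\alpha$ or in $\alpha''$. Then $\|\alpha-\alpha''\|\geq1/e_\tau$, and the corresponding term vanishes. The term $\alpha''=\alpha$ contributes $D_\tau/e_\tau$, which is odd. So the matrix $(\langle\tau'',\gamma^\tau\rangle)$ is unitriangular modulo $2$ when $\Sigma$ is ordered by $e_\tau$. A sum of distinct $\gamma^\tau$ therefore has the required parities.
\end{proof}

\section{Descent of supercuspidal representations}

We recall the Gan--Gross--Prasad theorem for unitary groups, conjectured in \cite[\S17]{GGP}. It is proved in \cite{BP} for odd $\ell$, and in \cite{GI} with \cite[Theorem 19.1]{GGP} for even $\ell$. We let $\varphi'$ denote the parameter of a representation $\sigma$ of $\U(W)$, twisted by $\omega$ if $\ell$ is even, so that $\varphi$ and $\varphi'$ have opposite signs. The constants $c,c'$ below absorb all choices of normalization; see \cite[\S\S2--3]{GI}.

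\begin{theorem}\label{GGP}
There are $c,c'\in\Z/2$, independent of the representations, with the following property. Let $\pi$ and $\sigma$ be tempered, with data $(\varphi,\eta)$ and $(\varphi',\eta')$. Then $\sigma$ is a descent of $\pi$ if and only if
\begin{equation}\label{recipe}
(-1)^{\eta(\xi)+c\dim\xi}=\varepsilon(\xi\otimes\varphi'),\qquad(-1)^{\eta'(\xi')+c'\dim\xi'}=\varepsilon(\varphi\otimes\xi')
\end{equation}
for all constituents $\xi$ of $\varphi$ and $\xi'$ of $\varphi'$ which contribute to the component groups.

For odd $\ell$, take $V_\ell$ of trivial discriminant. Then $c$ does not depend on $\ell$. If a tempered parameter $\varphi'$ of dimension $n-\ell$ satisfies the first set of equations, then $V$ contains $V_\ell$, and the second set defines a representation $\sigma$ of $\U(W)$.
\end{theorem}

Let $\pi$ be supercuspidal, with labels $k(x)$. Suppose that $\sigma$ is supercuspidal too. We index its data by contragredient classes: $k'(x)$ is its label at $x^\vee$, and $\nu'$ is the corresponding function of multiplicities. Put
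\[
b_\tau=\langle\tau,\nu'\rangle+cD_\tau,\qquad b'_\tau=\langle\tau,\nu\rangle+c'D_\tau\qquad\text{in }\Z/2 .
\]
By Lemma \ref{root}, the equations (\ref{recipe}) say the following for each $x$ over each $\tau$, with $k=k(x)$, $k'=k'(x)$, $b=b_\tau$ and $b'=b'_\tau$:
\begin{equation}\label{local}
\begin{aligned}
\eta_k(a)&\equiv ab+\sum_{a'\in I(k')}\min(a,a')&&\text{for }a\in I(k),\\
\eta_{k'}(a')&\equiv a'b'+\sum_{a\in I(k)}\min(a,a')&&\text{for }a'\in I(k').
\end{aligned}
\end{equation}

Write $k\sim_bk'$ if $k'_{1-b}=k_{1-b}$ and either $|k_b-k'_b|=1$ or $k_b=k'_b=0$. This relation is symmetric.

\begin{lemma}\label{rule}
Let $k''$ be $k'$ if $b=b'$, and $k'$ with its coordinates interchanged if $b\neq b'$. Then (\ref{local}) holds if and only if $k\sim_bk''$.
\end{lemma}

\begin{proof}
Interchanging the coordinates of $k'$ adds $a'$ to $\eta_{k'}(a')$, so we may assume $b=b'$. The formula for $I(k)$ gives the same set if a coordinate $0$ is replaced by $-1$. So the relations $\sim_0$ and $\sim_1$ together amount to changing each of $k_0+k_1+1$ and $k_0-k_1$ by $\pm1$.

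Suppose that $k\sim_bk'$, and let $a\in I(k)$. Then $I(k')$ contains all positive integers less than $a$ of the opposite parity. Hence $\sum_{a'}\min(a,a')$ is congruent to $a/2$ if $a$ is even, and to
\[
\#I(k')-(a-1)/2=\max(k'_0,k'_1)-(a-1)/2
\]
if $a$ is odd. In the latter case $k_0\neq k_1$. Then $b+\max(k_0',k_1')$ is congruent to $k_0+1$ if $k_0>k_1$, and to $k_1$ if $k_0<k_1$. This gives the first set of equations, and the second follows by symmetry.

Conversely, assume (\ref{local}). Let $a\in I(k)$ with $a\geq2$. Subtracting the equation for $a-2$ from that for $a$, or using the equation itself if $a=2$, shows that $a-1\in I(k')$. The same holds with $k$ and $k'$ exchanged. So the largest odd element of each set and the largest even element of the other differ by $1$, if absent elements are read as $-1$ and $0$ respectively. Hence $I(k')=I(k^*)$ for some $k^*$ and $b^*$ with $k\sim_{b^*}k^*$.

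If $k_0\neq k_1$, the equation for $a=1$ and the first half of the proof give $b^*=b$. If $k_0=k_1$, we can arrange $b^*=b$ by interchanging the coordinates of $k^*$. The second set of equations now gives $\eta_{k'}=\eta_{k^*}$, so $k'=k^*$.
\end{proof}

\begin{definition}
Let $b=(b_\tau)$ be a family of elements of $\Z/2$. A supercuspidal descent $\sigma$ of $\pi$ of odd codimension is called lowering, of type $b$, if its labels are obtained from those of $\pi$ as follows, up to interchanging the coordinates over some $\tau$. For each $x$ over each $\tau$, the coordinate $k_{b_\tau}(x)$ is lowered by $1$ if it is positive. In addition, some labels $(0,0)$ of $\pi$ may be replaced by $(1,0)$ or $(0,1)$.
\end{definition}

\begin{proposition}\label{exist}
Let $\pi$ be supercuspidal, let $\nu^*:\T\to\N$ satisfy $|\nu^*|\leq n-3$, and let $c_0\in\Z/2$. Put $b_\tau=\langle\tau,\nu^*\rangle+c_0D_\tau$. Suppose that $\nu^*_\tau\geq\nu_\tau-A_\tau^{b_\tau}$ whenever $\nu_\tau>0$. Then $\pi$ has a lowering descent of type $b$ with $\dim W\leq|\nu^*|+2$.
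\end{proposition}

\begin{proof}
For a large integer $j$, the orbit $\tau_j=\{z^{-j}\}$ satisfies $\langle\tau,\tau_j\rangle=jD_\tau$ whenever $\nu_\tau>0$. If $c_0\neq c$, add to $\nu^*$ one such orbit with $j$ odd. Then, if necessary, add one with $j$ even. We have increased $|\nu^*|$ by at most $2$, and may now assume that $c_0=c$ and that $n-|\nu^*|$ is odd and positive.

Lower the coordinates $k_{b_\tau}(x)$ as in the definition. The multiplicity of $\tau$ becomes $\nu_\tau-A_\tau^{b_\tau}$. If its parity differs from that of $\nu^*_\tau$, choose a class $x$ over $\tau$ with $m_x=1$ and $k(x)=(0,0)$, and raise its $b_\tau$-th coordinate to $1$. Such a class exists by Lemma \ref{classes}(3), since $q>n$.

The new labels define a parameter $\varphi'$ whose multiplicities satisfy $\nu'\leq\nu^*$ and $\nu'\equiv\nu^*\pmod2$. So its codimension is odd and positive, and the elements $b_\tau$ in (\ref{local}) are the given ones. Interchange the coordinates of the new labels over those $\tau$ for which $b'_\tau\neq b_\tau$. Then (\ref{local}) holds by Lemma \ref{rule}, and Theorem \ref{GGP} provides the descent.
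\end{proof}

\begin{corollary}\label{steps}
Let $\pi$ be supercuspidal.
\begin{enumerate}
\item If $B\geq5$, then $\pi$ has a lowering descent of codimension at least $B/2-2$.
\item Let $\Sigma$ be a set of orbits with $\nu_\tau>0$, and choose $s_\tau\in\{0,1\}$ for $\tau\in\Sigma$. Put $B'=\sum_\Sigma D_\tau(A_\tau^{s_\tau}-2)$. If $B'\geq3$, then $\pi$ has a lowering descent of codimension at least $B'-2$, with $b_\tau=s_\tau$ for all $\tau\in\Sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), choose $s_\tau$ with $A_\tau^{s_\tau}=A_\tau$. Apply Proposition \ref{half} with
\[
\Delta_\tau=|A^0_\tau-A^1_\tau|,\qquad\beta_\tau=s_\tau+\langle\tau,\nu-A\rangle,
\]
and put $\nu^*=\nu-A+\gamma$. For each $\tau$ we have $b_\tau=s_\tau$ or $\gamma_\tau\geq\Delta_\tau$. In either case $\nu^*_\tau\geq\nu_\tau-A_\tau^{b_\tau}$. Moreover,
\[
|\nu^*|\leq n-|A|+|\Delta|/2=n-B/2,
\]
so Proposition \ref{exist} applies.

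For (2), put $\nu^*=\nu-\sum_\Sigma A_\tau^{s_\tau}1_\tau+\gamma$, where $\gamma$ is chosen by Proposition \ref{exact} so that $\langle\tau,\nu^*\rangle\equiv s_\tau$ on $\Sigma$. Then $|\nu^*|\leq n-B'$, and Proposition \ref{exist} applies with $c_0=0$.
\end{proof}

\begin{corollary}\label{first part}
Every supercuspidal representation $\pi$ of $\U(V)$ satisfies
\[
B\leq2\ell(\pi)+4\qquad\text{and}\qquad\sum_\tau D_\tau\max(A_\tau-2,0)\leq\ell(\pi)+2 .
\]
\end{corollary}

\begin{proof}
Combine Corollary \ref{steps} with Proposition \ref{lift}, taking $\Sigma=\{\tau:A_\tau\geq3\}$ for the second inequality. If $B<5$, or $B'<3$, the inequality in question is trivial.
\end{proof}

\begin{remark}
If $\varphi$ is trivial on $\SL_2(\C)$, then $B=n$. So every member of an $L$-packet consisting of supercuspidal representations has $\ell(\pi)\geq n/2-2$. Nothing of the kind holds over $\mathbb R$, where the wave-front set of a holomorphic discrete series representation of a unitary group has no part larger than $2$.
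\end{remark}

\section{The smallest distinguished orbit}

\begin{lemma}\label{smallest}
If no part of a partition $\lambda'$ of $n$ occurs more than twice, then $\lambda'\geq\lambda(n)$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(n)$. Suppose that $N_j(\lambda')>N_j(\lambda)$ for some $j$, and take the least such $j$. Then $\lambda'_j<\lambda_j$. Put $a=\lambda_j$. By the condition on multiplicities,
\[
N_j(\lambda')\leq(a-1)+2\big(1+\dots+(a-2)\big)=(a-1)^2 .
\]
At most one part smaller than $a$ was deleted in forming $\lambda$, so
\[
N_j(\lambda)\geq a(a-1)-(a-1)=(a-1)^2.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis implies that $t>1200$. Suppose that $\lambda(n)\in\WF(\pi)$. By (W3) and Lemma \ref{smallest}, it is the only member of $\WF(\pi)$. So $\ell(\pi)=t$.

List the numbers $k_s(x)$, each repeated $d_x$ times, as $h_1\geq h_2\geq\cdots$, followed by zeros. By Corollary \ref{first part},
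\[
\sum_ih_i\leq2t+4,\qquad h_1\leq t+4,\qquad\text{while}\qquad\sum_ih_i(h_i+1)=2n>2t(t-1).
\]
Put $y=\sum_{i\geq3}h_i$. As $h_3\leq(2t+4)/3$, we get
\[
2t(t-1)<(t+5)(2t+4-y)+(h_3+1)y\leq(t+5)(2t+4)-\frac{(t+8)y}3 .
\]
So $(t+8)y<48t+60$, and $y\leq47$. Hence $\sum_{i\geq3}h_i(h_i+1)\leq47\cdot48=2256$. It follows that
\[
h_2(h_2+1)>2t(t-1)-2256-(t+4)(t+5)=t^2-11t-2276\geq(t-7)(t-6).
\]
Thus $h_i=t+a_i$ with $-6\leq a_i\leq4$, for $i=1,2$. Therefore
\[
n=t(t+1+a_1+a_2)+\frac{a_1(a_1+1)}2+\frac{a_2(a_2+1)}2+\sum_{i\geq3}\frac{h_i(h_i+1)}2 .
\]
The last three terms are non-negative, with sum at most $15+15+1128<1200$. This contradicts the hypothesis on the remainder of $n$.
\end{proof}

\section{Bounds for the wave-front set}

\subsection{The upper bound}

\begin{proposition}\label{upper}
If $\pi$ is supercuspidal and $\lambda\in\WF(\pi)$, then $\lambda\leq\mu(\pi)$.
\end{proposition}

\begin{proof}
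We use induction on $\dim V$, the case $V=0$ being trivial. Put $\ell=\lambda_1$ and $\lambda'=(\lambda_2,\lambda_3,\dots)$. By (W1) and Lemma \ref{composition}, there are a decomposition $V=V_\ell\oplus W$ and an element $f'\in\fh$ of type $\lambda'$ such that $(\DD\pi)_{f'}\neq0$.

The centre of $\U(V)$ is compact, so $\pi$ is projective in the category of smooth representations. Both restriction to $H\ltimes U$ and the functor $\DD$ have exact right adjoints. So $\DD\pi$ is a projective representation of $H$. Choose a Bernstein component of $\DD\pi$ whose $f'$-coinvariants are not zero. It is a direct summand of a sum of copies of Bernstein's projective generator \cite{Ren},
\[
\mathcal G=\Ind\big(\rho\otimes\C[M/M^0]\big).
\]
Here $\rho$ is a unitary supercuspidal representation of a Levi subgroup $M$ of $H$, and $M^0$ is generated by the compact subgroups of $M$. Hence there is a non-zero map $\DD\pi\to\mathcal G$, and $\mathcal G_{f'}\neq0$.

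The module $\mathcal G$ is free over $\C[M/M^0]$, and its fibres are the representations $\Ind(\rho\chi)$ with $\chi$ unramified. So a non-zero vector of $\mathcal G$ has non-zero image in $\Ind(\rho\chi)$ for $\chi$ outside a proper subvariety. The condition $\mathcal G_{f'}\neq0$ means that the twisted averages of some vector, over a sequence of compact subgroups exhausting $\exp\fn_{f'}$, are all non-zero. The unitary characters $\chi$ are not covered by countably many proper subvarieties. We can therefore choose a unitary $\chi$ with the following properties:
\begin{itemize}
\item $\Ind(\rho\chi)$ is irreducible and is a quotient of $\DD\pi$;
\item $\Ind(\rho\chi)_{f'}\neq0$;
\item no general linear factor of $\rho\chi$ is conjugate self-dual.
\end{itemize}

The contragredient $\sigma$ of $\Ind(\rho\chi)$ is a tempered descent of $\pi$. Let $\sigma_0$ be the supercuspidal representation of the unitary factor of $M$ from which $\sigma$ is induced. By (W1), (W2) and the induction hypothesis,
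\[
N_j(\lambda')\geq N_j(\mu(\sigma_0))\qquad\text{for all }j\geq0 .
\]

The parameter of $\sigma$ is the sum of that of $\sigma_0$ and a representation of the form $R\oplus(R^c)^\vee$, and the two have the same component group and character \cite[\S2]{GI}. The tensor product of $R\oplus(R^c)^\vee$ with a constituent of $\varphi$ is conjugate orthogonal, so it has root number $1$. Thus (\ref{local}) holds for the labels of $\pi$ and $\sigma_0$.

By Lemma \ref{rule}, for each $\tau$ one of the two partitions attached to $\sigma_0$ equals $P_\tau^{1-b_\tau}$. The other is, part by part, at least as large as $P_\tau^{b_\tau}$ with its first part deleted. By (\ref{union}), $N_j(\mu(\sigma_0))\geq N_{j+1}(\mu(\pi))$. Since $N_{j+1}(\lambda)=N_j(\lambda')$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
By Proposition \ref{upper}, $\mu(\pi)$ has at most $r$ parts. Fix $\tau$, and let $r_s$ be the number of parts of $P^s_\tau$. Then $r_0+r_1\leq r$. As $P_\tau^s$ is a sum of staircases with at most $r_s$ parts, we have $r_s\leq A^s_\tau$ and
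\[
|P_\tau^s|\leq\frac{A_\tau^s(r_s+1)}2\leq\frac32A_\tau^s+\frac{r_s}2(A_\tau^s-2).
\]
Multiplying by $D_\tau$ and summing over $s$ and $\tau$, we get
\[
n\leq\frac32B+\frac r2\sum_\tau D_\tau\max(A_\tau-2,0).
\]
Now apply Corollary \ref{first part}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{GK}]
Write $\mu=\mu(\pi)$. By Proposition \ref{upper} and (\ref{dim}), it remains to find $\lambda\in\WF(\pi)$ with $S(\lambda)\leq S(\mu)+500\,n\sqrt r$.

We shall construct a chain of lowering descents $\pi=\pi_0,\pi_1,\dots,\pi_m$, on spaces of dimensions $n=n_0>n_1>\dots>n_m$ with $n_m<20$. A partition of an integer less than $20$ has $S\leq190$. So repeated use of Proposition \ref{lift} will give $\lambda\in\WF(\pi)$ with
\begin{equation}\label{chain}
S(\lambda)\leq n_0+n_1+\dots+n_{m-1}+190 .
\end{equation}

For each member of the chain, define $Q_\tau^s$ in the same way as $P_\tau^s$, but with all parts less than $5$ removed from each staircase. Put
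\[
\kappa=\sum_\tau D_\tau(Q^0_\tau\cup Q^1_\tau),\qquad w=\sum_{x,s}d_x\,\big|\st(\min(k_s(x),4))\big| .
\]
The dimension of the space is $|\kappa|+w$, and $w\leq\frac52B$. For $\pi_0$ we have $N_j(\kappa)\leq N_j(\mu)$ for all $j$. A lowering descent of type $b$ deletes the first part of each $Q_\tau^{b_\tau}$ and makes no other change to the $Q^s_\tau$. So it does not increase any $N_j(\kappa)$. We use two kinds of step.
\begin{enumerate}
\item[(a)] If $w\geq20$, Corollary \ref{steps}(1) lowers the dimension by at least $w/5-2\geq w/10$.
\item[(b)] If $\kappa$ is not empty, let $\Sigma$ be the set of $\tau$ for which $Q^0_\tau\cup Q^1_\tau$ is not empty, and choose $s_\tau$ so that $Q_\tau^{s_\tau}$ has the larger first part. Then $A_\tau^{s_\tau}\geq5$, so Corollary \ref{steps}(2) applies. The resulting descent deletes the first part of $\kappa$.
\end{enumerate}

Put $w_0=20+n/\sqrt r$. Take step (a) whenever $w\geq w_0$, and step (b) otherwise, until we have $w<w_0$ and $\kappa$ empty.

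There are at most $10n/w_0\leq10\sqrt r$ steps of kind (a), and they contribute at most $10\,n\sqrt r$ to (\ref{chain}). There are at most $r$ steps of kind (b). A step of kind (b) which is preceded by $j$ others of that kind starts from a dimension at most $N_j(\mu)+w_0$. So these steps contribute at most $S(\mu)+rw_0$.

At this point the dimension equals $w$, and is less than $w_0$. Continue with steps of kind (a) until it is less than $20$. Each of them multiplies the dimension by at most $9/10$, so together they contribute at most $10w_0$. Since $r\leq n$, we obtain
\[
S(\lambda)\leq S(\mu)+10\,n\sqrt r+(r+10)w_0+190\leq S(\mu)+500\,n\sqrt r .\qedhere
\]
\end{proof}

\end{document}
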